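\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PC}{P_{\mathcal C}}
\newcommand{\PF}{P_{\mathcal F}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal estimates for advection on general meshes]{Optimal regularity and error estimates for discretized advection equations with rough velocity fields on general meshes}
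\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study upwind discretizations of the continuity equation with a velocity field in $L^1_tW^{1,q}_x$ and a density in $L^\infty_tL^{p^*}_x$, where $p\le q$. Jabin and Zhou propagated a logarithmic modulus of continuity of order at most $1/2$ on meshes with a periodic pattern. We remove the periodicity, the time regularity of the field and the $L^\infty$ bound on its divergence. For $q>1$ we reach the order $q/p$, which is optimal. We obtain the same order for the $L^1$ error, with a matching lower bound on every mesh.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Upwind discretizations of the continuity equation}

This paper determines how much regularity is kept by discretizations of the continuity equation
\begin{equation}\label{eq:CE}
\partial_t\bar u+\dive(b\,\bar u)=0,\qquad t\in[0,T],\ x\in\R^d,
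\end{equation}
when $b$ has only Sobolev regularity and the mesh has no particular structure. The schemes have the form
\begin{equation}\label{eq:scheme}
\frac{\rd u_i}{\rd t}=\frac1{\pi_i}\sum_j\big(a_{i,j}u_j-a_{j,i}u_i\big),
\end{equation}
where $\pi_i$ is the volume of cell $i$ and $a_{i,j}(t)\ge0$ is the flux from cell $j$ to cell $i$.

When $b$ depends non-linearly on the density, passing to the limit requires a modulus of continuity that does not depend on the mesh. We measure it by
\begin{equation}\label{eq:seminorm}
\omega_p(f,h)=\sup_{|z|\le h}\|f(\cdot+z)-f\|_{L^p},\qquad
[f]_{p,\gamma}=\sup_{0<h\le1/2}|\log h|^{\gamma}\,\omega_p(f,h),
\end{equation}
and we call $\gamma$ the \emph{order}. Throughout, $p^*$ is the conjugate exponent of $p$.

\subsection{Logarithmic regularity in the continuous setting}

Well-posedness of \eqref{eq:CE} for Sobolev and $BV$ fields is due to DiPerna and Lions \cite{DPL} and Ambrosio \cite{Am}. Fractional Sobolev regularity of the density can be lost instantly \cite{ACM}, but logarithmic regularity persists. This was shown for the flow by Crippa and De Lellis \cite{CDL}, and at the level of the equation in \cite{BJ13,Le}. For divergence-free fields in $L^1_tW^{1,q}_x$ with $q>1$ and bounded densities, Bru\`e and Nguyen \cite{BN} found the sharp estimate, in an integrated form that corresponds to the order $q$. Other approaches are given in \cite{MS,BCDJ}. Bresch and Jabin \cite{BrJ} treated unbounded divergences by means of weights.

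\subsection{Earlier results on non-cartesian grids}

For Lipschitz fields, the upwind scheme converges with rate $1/2$ on unstructured meshes \cite{MV,DL}. For Sobolev fields, Walkington \cite{Wa} and Boyer \cite{Bo} proved strong convergence without a rate, under $L^\infty$ conditions on the divergence. Schlichting and Seis obtained the rate $1/2$ in a weak distance, first on cartesian grids \cite{SS17} and then on unstructured meshes \cite{SS18}. They assume that $b$ is bounded and that $(\dive b)^-\in L^1_tL^\infty_x$. See \cite{NS} for the case with diffusion and \cite{Co} for a different, Lagrangian, scheme.

Uniform regularity of the discrete density was proved on cartesian grids by Ben Belgacem and Jabin \cite{BJ19}. Beyond such grids, the best result we know is that of Jabin and Zhou \cite[Theorem 16]{JZ}. For densities bounded in $L^\infty_tL^{p^*}_x$ and fields in $L^q_tW^{1,q}_x$ with $p<q$, it propagates regularity of order $\gamma\le\min\{1/q,1/2\}$. It assumes that the mesh repeats a pattern with a bounded number of cells, that the field has fractional regularity in time, and that the divergence is bounded. Periodicity serves to construct corrected positions of the cells, and the case of a general mesh is left open there. Unbounded divergences are also named there as an obstacle.

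We remove these three assumptions and raise the order to $q/p$. For bounded densities and $H^1$ fields, the order goes from $1/2$ to $2$.

We do not construct corrected positions. We use the Markov chain associated with \eqref{eq:scheme}, whose drift need not be close to $b$ on a general mesh. Each jump is cut in two at the face that it crosses. The first half is compensated forward in time and the second half backward in time, and the two compensators add up to the average of $b$ on the cell, up to a small error.

Several ingredients come from earlier work. The Markov chain, the use of faces and the use of time reversal go back to Delarue and Lagouti\`ere \cite{DL}, for Lipschitz fields. Their adaptation to rough fields on unstructured meshes is described as unclear in \cite{SS18}. The decomposition into two martingales is modeled on Lyons and Zheng \cite{LZ}. Paths are compared with the maximal function, as in \cite{CDL}. Discarding paths along which the divergence is large is related to the weights of \cite{BrJ}.

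\subsection{A first setting: the linear equation}

The following class contains the usual polyhedral meshes and the generalized meshes of \cite{JZ}.

\begin{defi}\label{def:standard}
A \emph{standard mesh} of size $\delta x\le1/2$ and constant $C_0$ consists of functions $\chi_i\ge0$ and vector measures $\bm n_{i,j}=-\bm n_{j,i}$ carried by $\supp\chi_i\cap\supp\chi_j$, such that
\[
\sum_i\chi_i=1\ \text{a.e.},\qquad \sum_j\bm n_{j,i}=-\nabla\chi_i,\qquad \pi_i:=\int\chi_i\ge\delta x^d/C_0 .
\]
Each $\supp\chi_i$ has diameter at most $\delta x$, and each ball of radius $\delta x$ meets at most $C_0$ of these supports. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] Each $\chi_i$ is the indicator of a polyhedron, and $\bm n_{i,j}$ is the surface measure on a flat face times its unit normal.
\item[(b)] Each $\bm n_{i,j}$ is a function bounded by $C_0/\delta x$.
\end{itemize}
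\end{defi}

The \emph{upwind scheme} is \eqref{eq:scheme} with $a=\PF b$ or $a=\PF'b$, where
\[
(\PF b)_{i,j}=\int(b\cdot\bm n_{i,j})^+,\qquad (\PF'b)_{i,j}=\Big(\int b\cdot\bm n_{i,j}\Big)^+ .
\]
The second choice is allowed when each $\bm n_{i,j}$ is a constant vector times a non-negative measure. The initial data are $u_i(0)=\pi_i^{-1}\int\chi_i\,\bar u(0)$, and we put $u^\chi=\sum_iu_i\chi_i$. Weak solutions of \eqref{eq:CE} are always taken weakly continuous in time.

\begin{thm}\label{thm:upwind}
Let $1\le p\le q<\infty$ and $b\in L^1_tW^{1,q}_x$. Let $\bar u\in L^\infty_tL^{p^*}_x$ be a non-negative weak solution of \eqref{eq:CE}, with $b$ and $\bar u$ supported in a fixed ball. Let $u$ solve the upwind scheme on a standard mesh with constant $C_0$.
\begin{enumerate}
\item As $\delta x\to0$, $\sup_t\|u^\chi(t)-\bar u(t)\|_{L^1}\to0$, uniformly over such meshes.
\item Let $q>1$ and $0<\gamma\le q/p$, and assume $[\bar u(0)]_{1,\gamma}+\int_0^T[\dive b]_{p,\gamma}\,\rd t<\infty$. Then
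\[
\sup_t\|u^\chi(t)-\bar u(t)\|_{L^1}\le\frac{C}{|\log\delta x|^{\gamma}},\qquad \sup_t\,[u^\chi(t)]_{1,\gamma}\le C .
\]
The constant depends only on $d,p,q,C_0$, the ball, and bounds for the norms and semi-norms in the assumptions.
\end{enumerate}
\end{thm}

No bound on the discrete solution is assumed. A solution $\bar u$ as above exists, for instance, if $\bar u(0)\in L^{p^*}$ and $(\dive b)^-\in L^1_tL^\infty_x$. The order $q/p$ cannot be improved on any mesh.

\begin{thm}\label{thm:optimal}
Let $d\ge2$ and $1\le p\le q<\infty$. There is $c>0$ such that, for every small $\delta x$, one can find a smooth divergence-free field $b$ and a smooth solution $\bar u\ge0$ of \eqref{eq:CE} on $[0,1]$, supported in the unit ball, with
\[
\|b\|_{L^\infty_tW^{1,q}_x}\le1,\qquad\|\bar u\|_{L^\infty_tL^{p^*}_x}\le1,\qquad\omega_1(\bar u(0),h)\le h^{\min\{1,d/p\}}\quad\text{for all }h>0,
\]
and $\omega_1(\bar u(1),\delta x^2)\ge c|\log\delta x|^{-q/p}$. If $\delta x$ is also small in terms of $C_0$, then on every standard mesh of size $\delta x$
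\[
\|u^\chi(1)-\bar u(1)\|_{L^1}\ge c\,|\log\delta x|^{-q/p}.
\]
\end{thm}

For $q=1$ we only claim convergence. An estimate of order $1$, linear in $\|\nabla b\|_{L^1_{t,x}}$, should not be expected. On the torus it would contradict the counterexample of Bou-Rabee and Cooperman \cite{BC} to Bressan's mixing conjecture. We do not treat time discretization or non-linear fluxes.

\subsection{A coupled setting}

We also consider the system
\begin{equation}\label{eq:coupled}
\partial_t\bar u+\dive(\bar u\,\nabla\bar\phi)=0,\qquad-\Delta\bar\phi=g(\bar u),\qquad\bar\phi\in H^1_0(\Omega_e),
\end{equation}
discretized as in \cite{JZ}. Let $\Omega_v\subset\Omega_e$ be bounded open sets. Take a standard mesh of type (b), and let $\mathcal V^\circ=\{i:\supp\chi_i\subset\Omega_v\}$. Let $\mathcal P\subset H_0^1(\Omega_e)$ be a finite-dimensional space that contains $\chi_i$ for all $i\in\mathcal V^\circ$.

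For $f\in L^\infty$, let $\widetilde\phi\in H^1_0(\Omega_e)$ solve $-\Delta\widetilde\phi=f$, and let $\phi\in\mathcal P$ be its Galerkin approximation. We assume the usual finite element estimates
\begin{equation}\label{eq:FE}
\|\nabla\phi\|_{L^\infty}+\delta x^{-1}\|\nabla(\phi-\widetilde\phi)\|_{L^2}\le C_0\|f\|_{L^\infty}.
\end{equation}
The coupled scheme is \eqref{eq:scheme} for $i\in\mathcal V^\circ$ and $u_i=0$ otherwise, with $a=\PF\nabla\phi$ and $f=\sum_ig(u_i)\chi_i$.

\begin{thm}\label{thm:coupled}
Let $g$ be bounded and Lipschitz, with $g(0)=0$. Let the initial datum $u_0\ge0$ be bounded and supported in $\Omega_v$, with $L=\dist(\supp u_0,\partial\Omega_v)>0$ and $[u_0]_{1,\gamma}<\infty$ for some $\gamma>0$. Put $T=cL/\|g\|_{L^\infty}$, for a suitable $c=c(d,C_0)>0$.

Then $\sup_{t\le T}[u^\chi(t)]_{1,\gamma}$ is bounded independently of the mesh, for $\delta x$ small. Every sequence of discrete solutions with $\delta x\to0$ is relatively compact in $C([0,T];L^1)$, and its limit points are weak solutions of \eqref{eq:coupled}.
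\end{thm}

Compared with \cite[Theorem 7]{JZ}, the mesh need not be periodic, $g$ need not be concave, and every order $\gamma$ is propagated.

\section{Main technical results}\label{sec:main}

We now state two estimates for schemes on arbitrary graphs, and deduce Theorems \ref{thm:upwind} and \ref{thm:coupled} from them.

\subsection{Definitions and notations}

A \emph{partition of size $\delta x$} is a countable partition of $\R^d$ into Borel sets $V_i$ of volume $\pi_i>0$, together with points $x_i$ such that $|x-x_i|\le\delta x$ on $V_i$. We identify a family $(f_i)$ with the function equal to $f_i$ on $V_i$.

A \emph{scheme} is a family of non-negative functions $a_{i,j}\in L^1(0,T)$, $i\ne j$, of which finitely many are non-zero. Its discrete divergence is
\[
D_i=\frac1{\pi_i}\sum_j(a_{j,i}-a_{i,j}).
\]
A \emph{solution with source $R\in L^1_{t,x}$} is a family of absolutely continuous functions $u_i\ge0$, finitely many of them non-zero, such that
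\begin{equation}\label{eq:source}
\frac{\rd u_i}{\rd t}=(\mathcal Lu)_i+R_i,\qquad
(\mathcal Lu)_i:=\frac1{\pi_i}\sum_j(a_{i,j}u_j-a_{j,i}u_i)=\frac1{\pi_i}\sum_ja_{i,j}(u_j-u_i)-D_iu_i .
\end{equation}

A single number links the scheme to the velocity field.

\begin{defi}\label{def:defect}
Given measurable \emph{crossing points} $z_{i,j}(t)\in\R^d$, define the discrete velocity and the numerical viscosity by
\begin{align*}
v_i&=\frac1{\pi_i}\sum_j\Big(a_{j,i}\,(z_{j,i}-x_i)+a_{i,j}\,(x_i-z_{i,j})\Big),\\
\nu&=\int_0^T\sum_{i,j}a_{i,j}\big(|z_{i,j}-x_i|^2+|z_{i,j}-x_j|^2\big)\,\rd t .
\end{align*}
The scheme has \emph{defect at most $\eps$ relative to $b$} if $\delta x+\nu+\|v-b\|_{L^1_{t,x}}\le\eps$ for some choice of crossing points.
\end{defi}

\subsection{Moduli of continuity and consistency}

The two lemmas below are proved in Section \ref{sec:lemmas}. We often use that $\omega_p(f,kh)\le k\,\omega_p(f,h)$ for integers $k\ge1$.

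\begin{lem}\label{lem:pair}
Let $\mu$ be a measure on $\{(y,y')\in\R^{2d}:|y-y'|\le h\}$ whose two marginals are at most $K$ times the Lebesgue measure. Then, for $1\le p<\infty$,
\[
\|f(y)-f(y')\|_{L^p(\mu)}\le C_dK^{1/p}\omega_p(f,h).
\]
\end{lem}

\begin{lem}\label{lem:consistency}
Every standard mesh has a partition $(V_i)$ of size $2\delta x$, with $|V_i|=\pi_i$ and $x_i\in\supp\chi_i$, that has the following properties. In the polyhedral case the $V_i$ are the cells. Constants depend on $d$ and $C_0$.
\begin{enumerate}
\item Let $(\PC f)_i=\pi_i^{-1}\int f\chi_i$ and $1\le p<\infty$. Then $\|\PC f-f\|_{L^p}\le C\omega_p(f,\delta x)$. If $f$ is constant on each $V_i$, then $\|f^\chi-f\|_{L^p}\le C\omega_p(f,\delta x)$ and
\begin{equation}\label{eq:subgrid}
\omega_1(f^\chi,h)\le C\,\frac{h}{\delta x}\,\|f\|_{L^1}.
\end{equation}
\item Let $b\in L^1_tW^{1,1}_x$ have compact support. Consider a scheme with $a_{i,j}=0$ whenever $\supp\chi_i\cap\supp\chi_j=\varnothing$, and put
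\[
\mathcal E(a)=\delta x\int_0^T\sum_{i,j}|a_{i,j}-(\PF b)_{i,j}|\,\rd t .
\]
Its defect relative to $b$ is at most $C\big(\delta x\,(1+\|b\|_{L^1_tW^{1,1}_x})+\mathcal E(a)\big)$.
\item Both upwind schemes satisfy $\mathcal E(a)\le C\delta x\|\nabla b\|_{L^1_{t,x}}$ and $D=\PC\dive b$.
\end{enumerate}
\end{lem}

\subsection{The main quantitative results}

Let $[f]_{p,\gamma;h_0}$ be the semi-norm in \eqref{eq:seminorm} with the supremum restricted to $h_0\le h\le1/2$.

\begin{thm}\label{thm:main}
Let $1\le p\le q<\infty$, $q>1$, $0<\gamma\le q/p$ and $b\in L^1_tW^{1,q}_x$. On any partition, consider a scheme with defect at most $h_0\le1/2$ relative to $b$, and a solution $u$ with source $R$. Then for all $t\in[0,T]$
\begin{align*}
[u(t)]_{1,\gamma;h_0}\le C\bigg(&[u(0)]_{1,\gamma;h_0}+\|u(0)\|_{L^{p^*}}+\int_0^t\|u\|_{L^{p^*}}[D]_{p,\gamma;h_0}\,\rd s\\
&+\Big(\int_0^t\|u\|_{L^{p^*}}^{p/q}\big(\|\nabla b\|_{L^q}+\|D\|_{L^q}\big)\,\rd s\Big)^{q/p}+|\log h_0|^\gamma\|R\|_{L^1_{t,x}}\bigg),
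\end{align*}
where $C$ depends only on $d,p,q$.
\end{thm}

\begin{thm}\label{thm:error}
Let $p,q,b,\bar u$ be as in Theorem \ref{thm:upwind}, and let $M=\|\bar u\|_{L^\infty_tL^{p^*}_x}$. On any partition, consider a scheme with defect at most $\eps\le1/4$ relative to $b$, and a solution $u$ with source $R$. Then, with $r=\eps^{1/8}$ and $C=C(d,p,q)$,
\begin{align*}
\|u(t)-\bar u(t)\|_{L^1}\le C\bigg(&\|u(0)-\bar u(0)\|_{L^1}+\|R\|_{L^1_{t,x}}+\omega_1(\bar u(0),r)+M\big(\Lambda+r^{1/p}\big)\\
&+M\int_0^t\big(\omega_p(\dive b,r)+\|D-\dive b\|_{L^p}\big)\,\rd s\bigg).
\end{align*}
Here $\Lambda=\big(\|\nabla b\|_{L^1_tL^q_x}/|\log\eps|\big)^{q/p}$ if $q>1$. If $q=1$, then $\Lambda$ depends on $b$, $T$ and $\eps$, and tends to $0$ with $\eps$.
\end{thm}

Let us compare Theorem \ref{thm:main} with \cite[Theorem 16]{JZ}. The semi-norm used there discretizes
\[
\sup_{h_0\le h\le1/2}|\log h|^{-\theta}\iint_{|x-y|\lesssim1}\frac{|u(x)-u(y)|}{(|x-y|+h)^d}\,\rd x\,\rd y,\qquad\theta\ge\max\{1-1/q,\,1/2\}.
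\]
It corresponds to the order $\gamma=1-\theta$. In polar coordinates, it is bounded by $C(\|u\|_{L^1}+[u]_{1,1-\theta;h_0})$. Theorem \ref{thm:main} therefore covers every $\theta\in(0,1)$, and its orders $\gamma>1$ lie beyond that scale. On a standard mesh we may take $h_0=C(\delta x+\mathcal E(a))$, and $\mathcal E(a)$ is the $L^1$ form of the approximation error that is assumed to vanish in \cite{JZ}. By Theorems \ref{thm:upwind} and \ref{thm:optimal}, no order $\gamma>q/p$ is possible when $d\ge2$.

In \cite{JZ} the density is set to zero on the cells that are not contained in a domain $\Omega$. To include this, extend $b$ to a compactly supported field and use the upwind coefficients on all faces. The density then solves \eqref{eq:source} with a source $R\le0$, and $\|R\|_{L^1_{t,x}}$ is the lost mass, which also appears in the estimate of \cite{JZ}. Our hypotheses then involve $D$ on the outer cells too. There $D=\PC\dive b$, and for $p<q$ only its $L^q$ norm matters, by Remark \ref{rem:local}.

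\begin{proof}[Proof of Theorem \ref{thm:upwind}]
By Lemma \ref{lem:consistency}, the defect is at most $C\delta x$, and
\[
\|u(0)-\bar u(0)\|_{L^1}\le C\omega_1(\bar u(0),\delta x),\qquad\|D-\dive b\|_{L^p}\le C\omega_p(\dive b,\delta x).
\]
Theorem \ref{thm:error} gives $\sup_t\|u(t)-\bar u(t)\|_{L^1}\le E(\delta x)$ for small $\delta x$, with $E$ independent of the mesh. By dominated convergence, $E(\delta x)\to0$. In case (2), $E(\delta x)\le C|\log\delta x|^{-\gamma}$. For larger $\delta x$, conservation of mass is enough.

On a cartesian grid of size $\sqrt h$ we have $u=u^\chi$. Hence \eqref{eq:subgrid} gives
\[
\sup_t\omega_1(\bar u(t),h)\le2E(\sqrt h)+C\sqrt h .
\]
On the given mesh,
\[
\|u^\chi-u\|_{L^1}\le C\omega_1(u,\delta x)\le C\big(E(\delta x)+\omega_1(\bar u,\delta x)\big).
\]
This proves (1) and the error bound in (2).

If $h\ge\delta x^2$, then $\omega_1(u^\chi,h)\le\omega_1(\bar u,h)+C|\log\delta x|^{-\gamma}\le C|\log h|^{-\gamma}$. If $h<\delta x^2$, then $\omega_1(u^\chi,h)\le C\sqrt h$ by \eqref{eq:subgrid}.
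\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupled}]
\emph{Step 1: A priori bounds.} For $i\in\mathcal V^\circ$ we have
\[
\sum_j(a_{j,i}-a_{i,j})=-\int\nabla\phi\cdot\nabla\chi_i=-\int f\chi_i,
\]
and $|f|\le\|g\|_{L^\infty}$. The maximum principle gives $0\le u\le\|u_0\|_{L^\infty}e^{T\|g\|_{L^\infty}}$. By \eqref{eq:FE}, $\pi_i^{-1}\sum_ja_{j,i}\le C\|g\|_{L^\infty}/\delta x$.

The numbers $\rho_i=\dist(x_i,\supp u_0)$ differ by at most $2\delta x$ between adjacent cells. Therefore
\[
\frac{\rd}{\rd t}\sum_i\pi_iu_ie^{\rho_i/\delta x}\le\frac{C_1\|g\|_{L^\infty}}{\delta x}\sum_i\pi_iu_ie^{\rho_i/\delta x},\qquad C_1=C_1(d,C_0).
\]
Take $c=1/(8C_1)$. Up to time $T$, the cells with $\rho_i\ge L/4$ then carry a mass at most $Ce^{-L/(8\delta x)}$.

\emph{Step 2: Cut-off.} Fix $\zeta\in C_c^\infty(\Omega_v)$, with $0\le\zeta\le1$ and $\zeta=1$ within distance $L/2$ of $\supp u_0$. By Step 1, $u$ solves \eqref{eq:source} on the whole mesh, with coefficients $\PF(\zeta\nabla\phi)$ and a source satisfying $\|R(t)\|_{L^1}\le C\delta x^{-1}e^{-L/(8\delta x)}\le C\delta x$.

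By interior elliptic regularity, $b=\zeta\nabla\widetilde\phi$ is bounded in $L^\infty_tW^{1,q}_x$ for every $q<\infty$, and $\nabla\widetilde\phi$ is bounded near $\supp\zeta$. By \eqref{eq:FE} and Lemma \ref{lem:consistency}, the new scheme has defect at most $h_0=C\delta x$ relative to $b$. Let $D$ be its divergence. On the cells that meet $\supp\zeta$, Galerkin orthogonality gives
\[
\pi_i\big(D_i-(\PC\dive b)_i\big)=-\int\big(\zeta-\zeta(x_i)\big)\nabla(\phi-\widetilde\phi)\cdot\nabla\chi_i .
\]
The left side vanishes on the other cells. So $D-\PC\dive b$ is bounded in $L^\infty$ and is $O(\delta x)$ in $L^1$. Since $\dive b=-\zeta f+\nabla\zeta\cdot\nabla\widetilde\phi$ and $g$ is Lipschitz, Lemma \ref{lem:consistency} yields
\[
\|D\|_{L^\infty}\le C,\qquad\omega_1(D,h)\le C\big(h+\omega_1(u,h)\big)\quad\text{for }h\ge h_0 .
\]

\emph{Step 3: Compactness.} Theorem \ref{thm:main} with $p=1$ and $q=\max\{2,\gamma\}$ gives
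\[
[u(t)]_{1,\gamma;h_0}\le C+C\int_0^t[u(s)]_{1,\gamma;h_0}\,\rd s,
\]
and Gronwall's lemma bounds the left side. To bound $[u^\chi]_{1,\gamma}$, use $\omega_1(u^\chi,h)\le C\omega_1(u,\max\{h,h_0\})$ for $h\ge h_0^2$, and \eqref{eq:subgrid} for $h<h_0^2$.

Summation by parts in \eqref{eq:source} gives $|\frac{\rd}{\rd t}\int u^\chi\psi|\le C\|\psi\|_{W^{1,\infty}}$. Mollifications of $u^\chi$ at a fixed scale are thus uniformly Lipschitz in $(t,x)$, and compactness follows from the Arzel\`a--Ascoli theorem.

\emph{Step 4: The limit.} Suppose $u^\chi\to\bar u$. Then $f\to g(\bar u)$ in $L^\infty_tL^2_x$, so $b\to\bar b=\zeta\nabla\bar\phi$ in $L^\infty_tH^1_x$, where $-\Delta\bar\phi=g(\bar u)$. The defect relative to $\bar b$ and $\|D-\dive\bar b\|_{L^1_{t,x}}$ both tend to zero.

Since $\dive\bar b$ is bounded, \eqref{eq:CE} with field $\bar b$ and datum $u_0$ has a bounded non-negative solution \cite{DPL}. By Theorem \ref{thm:error}, it equals $\bar u$. Finally, $\zeta=1$ on $\supp\bar u$ by Step 1.
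\end{proof}

\section{Proving Theorems \ref{thm:main} and \ref{thm:error}}

The proof has two steps, which we state here and prove in Sections \ref{sec:rep} and \ref{sec:compare}. Fix $t\in(0,T]$.

\subsection{Step 1: Representing the density by random paths}

\begin{defi}\label{def:rep}
Let $u\ge0$, $D$ and $v$ be Borel functions on $[0,t]\times\R^d$, with $v$ vector valued. Consider a measurable family $(\PP_x)_{x\in\R^d}$ of probability laws of a pair $(Y,U)$. Here $U\ge0$, and $Y:[0,t]\to\R^d$ is a right-continuous path with $Y_t=x$, along which $D$ and $v$ are integrable. Put
\[
w_s=\exp\Big(-\int_s^tD(\sigma,Y_\sigma)\,\rd\sigma\Big),\qquad\PP=\int\PP_x\,\rd x,
\]
and write $\E_x$ and $\E$ for integration against $\PP_x$ and $\PP$. The family is a \emph{representation of $(u,D,v)$ with noise $\eps$ and loss $\ell$} if the following hold.
\begin{itemize}
\item[(R1)] $\E[w_sf(Y_s)]=\int f$ for all $s$ and all Borel $f\ge0$.
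\item[(R2)] For all $\lambda\ge0$ and $\eta\ge\eps$,
\[
\PP\Big(\exists s:\ \int_s^t|D(\sigma,Y_\sigma)|\,\rd\sigma\le\lambda,\ \ \Big|Y_t-Y_s-\int_s^tv(\sigma,Y_\sigma)\,\rd\sigma\Big|>3\eta\Big)\le\frac{32e^\lambda\eps}{\eta^2}.
\]
\item[(R3)] $U\le w_0u(0,Y_0)$, and $\E_x[U\mid(Y_\sigma)_{\sigma\ge s}]\le w_su(s,Y_s)$ for all $s$.
\item[(R4)] The functions $x\mapsto\E_xU$ and $x\mapsto\E_x[w_0u(0,Y_0)]$ are both within $\ell$ of $u(t)$ in $L^1$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:rep}
Let $u$ be a solution with source $R$ of a scheme, and let $D,v,\nu$ be as in Section \ref{sec:main}. If $\delta x+\nu\le\eps$, then $(u,D,v)$ has a representation with noise $\eps$ and loss $\|R\|_{L^1_{t,x}}$.
\end{prop}

\subsection{Step 2: Comparing two representations}

\begin{prop}\label{prop:compare}
Let $1\le p\le q<\infty$ and $0<\eps\le1/2$. Let $(u,D,v)$ and $(u',D',v')$ have representations with noise $\eps$ and losses $\ell,\ell'$. Assume that $\|v-b\|_{L^1_{t,x}}\le\eps$ and $\|v'-b\|_{L^1_{t,x}}\le\eps$, and that some Borel function $m$ with values in $[0,\infty]$ satisfies
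\begin{equation}\label{eq:lusin}
|b(s,y)-b(s,y')|\le\big(m(s,y)+m(s,y')\big)|y-y'|\qquad\text{whenever }|y-y'|\le10 .
\end{equation}
Put $r=\eps^{1/8}$ and $B=\int_0^t\|u\|_{L^{p^*}}^{p/q}(\|m\|_{L^q}+\|D\|_{L^q})\,\rd s$. Then, for $|z|\le\eps$ and with $C=C(d,p,q)$,
\begin{align*}
\big\|\big(u(t)-u'(t,\cdot+z)\big)^+\big\|_{L^1}\le{}&\ell+\ell'+\|u(0)-u'(0)\|_{L^1}+C\,\omega_1(u(0),r)+C\|u(0)\|_{L^{p^*}}r^{1/p}\\
&+C\int_0^t\|u\|_{L^{p^*}}\big(\omega_p(D,r)+\|D-D'\|_{L^p}\big)\,\rd s+C\Big(\frac B{|\log\eps|}\Big)^{q/p}.
\end{align*}
\end{prop}

Only the first density needs an $L^{p^*}$ bound. This is why Theorem \ref{thm:error} assumes no bound on the discrete solution.

\subsection{Conclusion}

Let $\mathcal M$ be the maximal operator over balls of radius at most $20$. It is bounded on $L^q$ for $q>1$. For a Sobolev field, \eqref{eq:lusin} holds with $m=C_d\mathcal M|\nabla b|$, redefined as $+\infty$ on a null set. See \cite[Appendix A]{CDL} for both facts.

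\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h_0\le h\le1/2$ and $|z|\le h$. Apply Proposition \ref{prop:compare} with $\eps=h$ to two copies of the representation given by Proposition \ref{prop:rep}. Since $u(t)$ and its translate have the same mass,
\[
\|u(t)-u(t,\cdot+z)\|_{L^1}=2\big\|\big(u(t)-u(t,\cdot+z)\big)^+\big\|_{L^1}.
\]
We also have $\omega_p(f,h^{1/8})\le C|\log h|^{-\gamma}[f]_{p,\gamma;h_0}$. This is clear if $h^{1/8}\le1/2$, and otherwise it follows from $\omega_p(f,1)\le2\omega_p(f,1/2)$. Multiply by $|\log h|^\gamma$, use $\gamma\le q/p$, and take the supremum over $z$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Let $\varphi\ge0$ be an even mollifier supported in the unit ball. Put $\bar u_\delta=\bar u\star\varphi_\delta$ and $b_\delta=b\star\varphi_\delta$. Then $\partial_t\bar u_\delta+\dive(b_\delta\bar u_\delta)=R_\delta$, with
\[
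R_\delta=\big(\dive(b\,\bar u_\delta)-\dive(b\,\bar u)\star\varphi_\delta\big)+\dive\big((b_\delta-b)\bar u_\delta\big).
\]
Note that $\bar u\in L^\infty_tL^{q^*}_x$. The first term thus tends to $0$ in $L^1_{t,x}$ by the commutator lemma \cite[Lemma II.1]{DPL}. So does the second, because $b_\delta\to b$ in $L^1_tW^{1,q}_x$, $\|\nabla\bar u_\delta\|_{L^{q^*}}\le C/\delta$, and $\|b_\delta-b\|_{L^1_tL^q_x}=o(\delta)$ for an even mollifier.

Let $Y$ be the characteristic of $b_\delta$ that ends at $x$. Define $w_s$ using $\dive b_\delta$, and let $U=\min_sw_s\bar u_\delta(s,Y_s)$. Then (R1) is Liouville's formula, and (R2) and (R3) are immediate. We have
\[
\frac{\rd}{\rd s}\big(w_s\bar u_\delta(s,Y_s)\big)=w_sR_\delta(s,Y_s),
\]
which together with (R1) gives (R4) with $\ell=\|R_\delta\|_{L^1_{t,x}}$. So $(\bar u_\delta,\dive b_\delta,b_\delta)$ has a representation with arbitrarily small noise.

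Suppose $q>1$. Apply Proposition \ref{prop:compare} with $z=0$, taking this representation first and that of the scheme second, and let $\delta\to0$. This bounds $\|(\bar u(t)-u(t))^+\|_{L^1}$ as claimed. To conclude, observe that
\[
\|u(t)-\bar u(t)\|_{L^1}\le2\|(\bar u(t)-u(t))^+\|_{L^1}+\|u(0)-\bar u(0)\|_{L^1}+\|R\|_{L^1_{t,x}} .
\]

Suppose $q=p=1$. We apply the proposition with $2\eps$ in place of $\eps$ and with the reference field $b_\kappa$, where $\kappa=\eps/(1+\|\nabla b\|_{L^1_{t,x}})$. This is allowed since $\|b_\kappa-b\|_{L^1_{t,x}}<\eps$. We obtain the estimate with
\[
\Lambda=\frac{\|m\|_{L^1_{t,x}}+\|\dive b\|_{L^1_{t,x}}}{|\log\eps|},\qquad m=C_d\mathcal M|\nabla b_\kappa| .
\]
For $K>0$, write $|\nabla b|\le f_K+K$ with $f_K=(|\nabla b|-K)^+$. The average of $\varphi_\kappa$ over a ball centered at $x$ of radius at most $20$ is bounded by $C\one_{|x|\le21}(|x|+\kappa)^{-d}$. This kernel has integral at most $C|\log\kappa|$, and $m$ is supported in a fixed ball. Hence
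\[
\|m\|_{L^1_{t,x}}\le C|\log\kappa|\,\|f_K\|_{L^1_{t,x}}+C_{b,T}K .
\]
It follows that $\limsup_{\eps\to0}\Lambda\le C\|f_K\|_{L^1_{t,x}}$, which tends to $0$ as $K\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:rep}}\label{sec:rep}

Let $\mathcal V_0$ be a finite set of cells outside of which $a$, $u$ and $R$ vanish. Paths that end outside $\mathcal V_0$ will be constant, and (R2)--(R4) are trivial for them.

\subsection{The backward chain}

For $x\in V_i$, let $(I_s)_{0\le s\le t}$ be the Markov chain that starts from $I_t=i$ and runs backward in time, jumping from $k$ to $j$ at rate $a_{k,j}(s)/\pi_k$. We take it right-continuous in $s$. Let $\xi_i=x$, and for $j\ne i$ let $\xi_j$ be uniform in $V_j$, all independent of each other and of $I$. Set $Y_s=\xi_{I_s}$.

If $y'=\mathcal Ly-ky$ with $k_i\in L^1(0,t)$, the second form of $\mathcal L$ in \eqref{eq:source} gives the Feynman--Kac formula
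\begin{equation}\label{eq:FK}
y(t,x)=\E_x\Big[y(s,Y_s)\,w_s\exp\Big(-\int_s^tk(\sigma,Y_\sigma)\,\rd\sigma\Big)\Big].
\end{equation}
After integration in $x$, all the $\xi_j$ are uniform and independent of $I$. So $\E[w_sf(Y_s)]$ does not change if $f$ is replaced by its averages on the $V_j$. Then (R1) follows from \eqref{eq:FK} with $k=0$ and from conservation of mass.

\subsection{Removing the source}

By \eqref{eq:FK}, $\E_x[w_0u(0,Y_0)]$ is the solution without source. By Duhamel's formula and (R1), it is within $\|R\|_{L^1_{t,x}}$ of $u(t)$ in $L^1$.

Let $\psi$ solve $\psi'=\mathcal L\psi$, with $\psi_i(0)=1$ on $\mathcal V_0$ and $0$ elsewhere. It stays positive on $\mathcal V_0$. For $\delta>0$, put $k^\delta=R^-/(u+\delta\psi)$ on $\mathcal V_0$ and $k^\delta=0$ elsewhere, and let
\[
U^\delta=w_0\,u(0,Y_0)\exp\Big(-\int_0^tk^\delta(\sigma,Y_\sigma)\,\rd\sigma\Big).
\]
Let $y^\delta$ solve $y'=\mathcal Ly-k^\delta y$ with $y(0)=u(0)$. The difference $\widetilde y=u+\delta\psi-y^\delta$ satisfies
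\[
\widetilde y\,'=\mathcal L\widetilde y-k^\delta\widetilde y+R^+,\qquad\widetilde y(0)=\delta\psi(0).
\]
Hence $\widetilde y\ge0$ and $\|\widetilde y(t)\|_{L^1}\le\|R\|_{L^1_{t,x}}+O(\delta)$. By \eqref{eq:FK} and the Markov property, $\E_xU^\delta=y^\delta(t,x)$ and
\[
\E_x[U^\delta\mid(Y_\sigma)_{\sigma\ge s}]\le w_s\,y^\delta(s,Y_s)\le w_s\,(u+\delta\psi)(s,Y_s).
\]
As $\delta\downarrow0$, $U^\delta$ decreases to a limit $U$, which satisfies (R3) and (R4).

\subsection{The two martingales}

It remains to prove (R2). We first make the graph divergence free. Add to $\mathcal V_0$ a vertex $\dagger$ with $\pi_\dagger=1$, and set
\[
a_{i,\dagger}=\pi_iD_i^+,\qquad a_{\dagger,i}=\pi_iD_i^- .
\]
Since $\sum_i\pi_iD_i=0$, the total inflow and the total outflow now have a common value $\Phi_i(s)$ at every vertex $i$, including $\dagger$.

Let $\widehat\PP$ be the law of the backward chain $J$ on the enlarged graph, started at time $t$ from the finite measure $\pi$. Consider a path that visits $i_0,\dots,i_n$ in increasing time, with jumps at $s_1<\dots<s_n$. Its density under $\widehat\PP$ is
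\[
\frac{\pi_{i_0}\pi_{i_n}}{\pi_{i_0}\pi_{i_1}\cdots\pi_{i_n}}\ \prod_{k=1}^na_{i_k,i_{k-1}}(s_k)\ \exp\Big(-\int_0^t\frac{\Phi_{J_s}(s)}{\pi_{J_s}}\,\rd s\Big).
\]
The forward chain, which starts from $\pi$ at time $0$ and jumps from $j$ to $i$ at rate $a_{i,j}/\pi_j$, has the same density. So $J$ is also this forward chain. Since inflow equals outflow, $J_s$ has distribution $\pi$ for every $s$.

For $i\in\mathcal V_0$, put
\[
\alpha_i=\frac1{\pi_i}\sum_{j\in\mathcal V_0}a_{j,i}(z_{j,i}-x_i),\qquad\beta_i=\frac1{\pi_i}\sum_{j\in\mathcal V_0}a_{i,j}(x_i-z_{i,j}),
\]
so that $v_i=\alpha_i+\beta_i$. Set $\alpha_\dagger=\beta_\dagger=0$. In the next two formulas, the sums run over the jumps $j\to i$ of $J$, read forward in time, with $i,j\ne\dagger$, and $\sigma$ is the time of the jump:
\begin{align*}
F_s&=\sum_{0<\sigma\le s}\big(z_{i,j}(\sigma)-x_j\big)-\int_0^s\alpha_{J_\sigma}(\sigma)\,\rd\sigma,\\
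H_s&=\sum_{s<\sigma\le t}\big(x_i-z_{i,j}(\sigma)\big)-\int_s^t\beta_{J_\sigma}(\sigma)\,\rd\sigma .
\end{align*}
These are compensated sums of jumps. Thus $F$ is a martingale for the forward chain, and $H$ is a martingale for the backward chain. Since the marginals are $\pi$,
\[
\widehat\E|F_t|^2+\widehat\E|H_0|^2=\int_0^t\sum_{i,j\in\mathcal V_0}a_{i,j}\big(|z_{i,j}-x_j|^2+|x_i-z_{i,j}|^2\big)\,\rd s\le\nu .
\]
Doob's inequality, used once in each direction of time, gives
\begin{equation}\label{eq:doob}
\widehat\E\sup_s|F_t-F_s+H_s|^2\le32\,\widehat\E|F_t|^2+8\,\widehat\E|H_0|^2\le32\nu .
\end{equation}
If $J$ avoids $\dagger$ on $[s,t]$, then
\begin{equation}\label{eq:decomp}
x_{J_t}-x_{J_s}-\int_s^tv_{J_\sigma}(\sigma)\,\rd\sigma=F_t-F_s+H_s .
\end{equation}

We return to $I$. Up to its first visit to $\dagger$, the backward chain $J$ is the chain $I$ killed at rate $D^+$. We can therefore couple them through an exponential variable $\Theta$ of mean one, independent of $I$, so that $J=I$ on $[s,t]$ whenever $\int_s^tD^+(\sigma,Y_\sigma)\,\rd\sigma<\Theta$.

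Suppose that the event in (R2) occurs and that $\Theta>\lambda$. Then \eqref{eq:decomp} applies. Since $|Y_\sigma-x_{I_\sigma}|\le\delta x\le\eta$, its right side has norm greater than $\eta$. By independence and \eqref{eq:doob}, the measure of the event in (R2), multiplied by $e^{-\lambda}$, is at most $32\nu/\eta^2$. \qed

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

Put $\lambda=|\log\eps|/16$ and $\eta=\eps^{1/4}$. We run the two paths independently from $x$ and $x+z$, so that from now on $\PP=\int\PP_x\otimes\PP'_{x+z}\,\rd x$. Each path still satisfies (R1) and (R2). Let $\UU$ be the measure $U\,\rd\PP$. We abbreviate $D_s=D(s,Y_s)$ and $D'_s=D'(s,Y'_s)$.

\subsection{Pairs of paths that stay together}

Define
\[
A_s=\Big\{\int_s^t|D_\sigma-D'_\sigma|\,\rd\sigma\le1\ \text{ and }\ |Y_\sigma-Y'_\sigma|\le10r\ \text{ for all }\sigma\in[s,t]\Big\}.
\]
These events increase with $s$, and $A_t$ always holds. On $A_s$ we have $e^{-1}w'_s\le w_s\le e\,w'_s$.

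Let $\mu_s$ be the image of $w_s\one_{A_s}\,\rd\PP$ under $(Y_s,Y'_s)$. It is carried by $\{|y-y'|\le10r\}$. By (R1), its first marginal is at most the Lebesgue measure, and its second is at most $e$ times the Lebesgue measure.

The event $A_s$ depends only on the two paths on $[s,t]$. So (R3), independence and H\"older's inequality give, for $f\ge0$,
\begin{equation}\label{eq:key}
\int\one_{A_s}f(Y_s,Y'_s)\,\rd\UU\le\int u(s,y)f(y,y')\,\rd\mu_s\le\|u(s)\|_{L^{p^*}}\|f\|_{L^p(\mu_s)} .
\end{equation}
In the same way, for functions of one variable,
\begin{equation}\label{eq:key1}
\int f(Y_s)\,\rd\UU\le\|u(s)\|_{L^{p^*}}\|f\|_{L^p}.
\end{equation}

\subsection{Three exceptional sets}

Define
\[
G=\int_0^t\big(m(s,Y_s)+|D_s|+\one_{A_s}m(s,Y'_s)\big)\,\rd s,\qquad\Delta=\int_0^t\one_{A_s}|D_s-D'_s|\,\rd s .
\]
Apply \eqref{eq:key} and \eqref{eq:key1} to the $(q/p)$-th powers of the three terms in $G$. Minkowski's inequality then gives $\|G\|_{L^{q/p}(\UU)}\le CB$, and hence
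\begin{equation}\label{eq:G}
\UU(G>\lambda)\le C\big(B/|\log\eps|\big)^{q/p}.
\end{equation}
Next, $|D(s,y)-D'(s,y')|\le|D(s,y)-D(s,y')|+|(D-D')(s,y')|$. By \eqref{eq:key} and Lemma \ref{lem:pair},
\begin{equation}\label{eq:Delta}
\int\Delta\,\rd\UU\le C\int_0^t\|u\|_{L^{p^*}}\big(\omega_p(D,r)+\|D-D'\|_{L^p}\big)\,\rd s .
\end{equation}

Finally, let $N$ be the event that, for some $s$,
\[
\int_s^t|D_\sigma|\,\rd\sigma\le\lambda+1\quad\text{and}\quad\Big|Y_t-Y_s-\int_s^tb(\sigma,Y_\sigma)\,\rd\sigma\Big|>4\eta,
\]
or that the same happens for $(Y',D')$. By (R1),
\[
\E\int_0^tw_\sigma|v-b|(\sigma,Y_\sigma)\,\rd\sigma\le\eps .
\]
In particular $b$ is integrable along almost every path. When $\int_s^t|D_\sigma|\,\rd\sigma\le\lambda+1$, we have $w_\sigma\ge e^{-\lambda-1}$ on $[s,t]$. Markov's inequality and (R2), for each of the two paths, thus give
\[
\PP(N)\le Ce^\lambda\Big(\frac\eps\eta+\frac\eps{\eta^2}\Big)\le\frac{Ce^\lambda\eps}{\eta^2}.
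\]
On $\{G\le\lambda\}$ we have $w_0\le e^\lambda$. We use $U\le w_0u(0,Y_0)$, H\"older's inequality for the measure $w_0\,\rd\PP$, and (R1), to get
\begin{equation}\label{eq:N}
\UU\big(N\cap\{G\le\lambda\}\big)\le\|u(0)\|_{L^{p^*}}\Big(\frac{Ce^{2\lambda}\eps}{\eta^2}\Big)^{1/p}=C\|u(0)\|_{L^{p^*}}\,r^{3/p}.
\end{equation}

\subsection{A continuity argument}

We claim that $A_0$ holds almost everywhere on $\{G\le\lambda,\ \Delta\le1/2\}\setminus N$.

Let $\tau=\inf\{s:A_s\text{ holds}\}$. Then $\int_\tau^t|D_s-D'_s|\,\rd s=\Delta\le1/2$. Choose $\tau'\in[0,\tau]$, with $\tau'<\tau$ if $\tau>0$, so close to $\tau$ that
\[
\int_{\tau'}^t|D_s-D'_s|\,\rd s\le1,\qquad\int_{\tau'}^\tau|b(s,Y_s)-b(s,Y'_s)|\,\rd s\le\eta .
\]
The integrals of $|D_s|$ and of $|D'_s|$ over $[\tau',t]$ are then at most $\lambda+1$. Since we are outside $N$, both paths are integral curves of $b$ on $[\tau',t]$ up to an error $4\eta$.

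On $(\tau,t]$ the distance $Z_s=|Y_s-Y'_s|$ is at most $10r\le10$, so \eqref{eq:lusin} applies there. For $s\in[\tau',t]$ we obtain
\[
Z_s\le|z|+9\eta+\int_{\max\{s,\tau\}}^t\big(m(\sigma,Y_\sigma)+m(\sigma,Y'_\sigma)\big)Z_\sigma\,\rd\sigma .
\]
Since $|z|\le\eta$ and $G\le\lambda$, Gronwall's lemma gives $Z_s\le10\eta e^\lambda=10\eps^{3/16}\le10r$. Thus $A_{\tau'}$ holds. This forces $\tau'=\tau=0$ and proves the claim. Consequently,
\begin{equation}\label{eq:A0}
\UU(A_0^c)\le\UU(G>\lambda)+2\int\Delta\,\rd\UU+\UU\big(N\cap\{G\le\lambda\}\big).
\end{equation}

\subsection{End of the proof}

By (R4) and Jensen's inequality,
\[
\big\|\big(u(t)-u'(t,\cdot+z)\big)^+\big\|_{L^1}\le\ell+\ell'+\E\big(U-w'_0u'(0,Y'_0)\big)^+ .
\]
The set $A_0^c$ contributes at most $\UU(A_0^c)$ to the last term. On $A_0$ we have $w'_0u(0,Y_0)\ge e^{-\Delta}U\ge(1-\Delta)U$. Therefore, on $A_0$,
\[
\big(U-w'_0u'(0,Y'_0)\big)^+\le U\Delta+e\,w_0\,|u(0,Y_0)-u(0,Y'_0)|+w'_0\,|u-u'|(0,Y'_0).
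\]
We integrate over $A_0$. The first term is bounded by \eqref{eq:Delta}. The second is at most $C\omega_1(u(0),r)$, by Lemma \ref{lem:pair} applied to $\mu_0$. The third is at most $\|u(0)-u'(0)\|_{L^1}$, by (R1). Combining this with \eqref{eq:G}--\eqref{eq:A0} finishes the proof. \qed

\begin{rem}\label{rem:local}
In \eqref{eq:key}, both $y$ and $y'$ lie within $10r$ of $\supp u(s)$. On the right side of \eqref{eq:Delta}, we may therefore replace $D$ and $D'$ by zero at all other points. Suppose that $u$ is supported in a bounded Lipschitz domain $\Omega$ and that $p<q$. By H\"older's inequality on the outer layer, $\omega_p(D,r)$ can then be replaced by $\omega_p(D\one_\Omega,r)+C_\Omega\,r^{1/p-1/q}\|D\|_{L^q}$.
\end{rem}

\section{Proof of Theorem \ref{thm:optimal}}

We rescale an exponential mixer, as is done for the continuous equation in \cite{ACM,BN}. By \cite[Section 2]{ACM}, which rests on \cite{ACM2}, there are a smooth divergence-free field $W$ and a smooth bounded solution $\varrho\ne0$ of $\partial_t\varrho+\dive(W\varrho)=0$ on $[0,\infty)\times\R^d$. Both are supported in the unit cube $Q$, and for some $c_1>0$
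\[
\sup_t\|\nabla W(t)\|_{L^\infty}<\infty,\qquad\|\varrho(t)\|_{\dot H^{-1}}\le Ce^{-c_1t}.
\]
All Lebesgue norms of $\varrho$ are conserved. Fix a non-negative $\psi\in C_c^\infty$ that equals $\|\varrho\|_{L^\infty}$ on $Q$. For a small constant $\kappa>0$, set $A=3|\log\delta x|/c_1$ and $l=\kappa A^{-q/d}$, and define
\[
b(t,x)=A\,l\,W(At,x/l),\qquad\bar u(t,x)=\kappa\,l^{-d/p^*}\big(\varrho(At,x/l)+\psi(x/l)\big).
\]
Then $\bar u\ge0$ solves \eqref{eq:CE}, and
\[
\|b\|_{W^{1,q}}\le CAl^{d/q}=C\kappa^{d/q},\qquad\|\bar u\|_{L^{p^*}}\le C\kappa,\qquad\omega_1(\bar u(0),h)\le C\kappa\,l^{d/p}\min\{1,h/l\}.
\]
This gives the three upper bounds if $\kappa$ is small.

Let $h=\delta x^2$ and $f=\varrho(A,\cdot/l)$. We have $\|f\|_{L^1}=c\,l^d$. If $\varphi_h$ is a mollifier at scale $h$, then
\[
\|f\star\varphi_h\|_{L^1}\le C\|f\star\varphi_h\|_{L^2}\le Ch^{-1}\|f\|_{\dot H^{-1}}\le C\delta x .
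\]
Hence $\omega_1(f,h)\ge\|f-f\star\varphi_h\|_{L^1}\ge c\,l^d-C\delta x$. Also $\omega_1(\psi(\cdot/l),h)\le C\delta x$. Since $l$ is of the order of a negative power of $|\log\delta x|$, for small $\delta x$ we get
\[
\omega_1(\bar u(1),\delta x^2)\ge c\,l^{d/p}\ge c\,|\log\delta x|^{-q/p}.
\]
On the other hand, \eqref{eq:subgrid} and conservation of mass give
\[
\omega_1(\bar u(1),\delta x^2)\le2\|u^\chi(1)-\bar u(1)\|_{L^1}+C\delta x .
\]
The lower bound on the error follows. \qed

\section{Proof of the remaining lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Let $f_h(y)$ be the average of $|f(y+z)-f(y)|$ over $|z|\le h$. Then $\|f_h\|_{L^p}\le\omega_p(f,h)$. If $|y-y'|\le h$, then $B(y,h)\subset B(y',2h)$. Averaging the triangle inequality over $B(y,h)$ gives
\[
|f(y)-f(y')|\le f_h(y)+2^df_{2h}(y').
\]
Take the norm in $L^p(\mu)$ and use the bounds on the marginals.
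\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:consistency}]
In case (b) we use the construction of \cite[Lemma 13]{JZ}. Tile $\R^d$ with cubes $Q$ of diameter $\delta x$, and cut each cube into pieces of volumes $\int_Q\chi_i$. Let $V_i$ be the union of the pieces with label $i$.

The balls $\mathcal B_i=B(x_i,2\delta x)$ have bounded overlap, and each cell has a bounded number of neighbors. Moreover,
\begin{equation}\label{eq:trace}
\int|f|\,\rd|\bm n_{i,j}|\le C\int_{\mathcal B_i}\big(\delta x^{-1}|f|+|\nabla f|\big).
\end{equation}
This is clear in case (b). In case (a), integrate along the normal in the cylinder of height $\delta x$ over the face.

(1) The measure $\sum_i\pi_i^{-1}\one_{V_i}(y)\chi_i(y')\,\rd y\,\rd y'$ has Lebesgue marginals and is carried by $\{|y-y'|\le3\delta x\}$. For this measure, $\PC f(y)$ is the conditional mean of $f(y')$ given $y$. For piecewise constant $f$, $f^\chi(y')$ is the conditional mean of $f(y)$ given $y'$. Jensen's inequality and Lemma \ref{lem:pair} give the first two bounds. By \eqref{eq:trace} with $f=1$, the total variation of $\chi_i$ is at most $C\delta x^{d-1}\le C\pi_i/\delta x$. This gives \eqref{eq:subgrid}.

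(2) Let $z_{i,j}$ be the barycenter of the measure $(b\cdot\bm n_{i,j})^+$, or $x_i$ if this measure vanishes. For adjacent cells, it lies within $2\delta x$ of $x_i$ and of $x_j$. By \eqref{eq:trace},
\[
\nu\le C\delta x^2\int_0^T\sum_{i,j}a_{i,j}\,\rd t\le C\delta x\,\big(\|b\|_{L^1_tW^{1,1}_x}+\mathcal E(a)\big).
\]
If $a=\PF b$, then $\bm n_{i,j}=-\bm n_{j,i}$ and $\sum_j\bm n_{j,i}=-\nabla\chi_i$ give
\[
\pi_iv_i=\sum_j\int(x-x_i)\,(b\cdot\bm n_{j,i})=\int\chi_i\,\big(b+(x-x_i)\dive b\big)\,\rd x .
\]
Together with (1), this yields $\|v-b\|_{L^1_{t,x}}\le C\delta x\|\nabla b\|_{L^1_{t,x}}$. Replacing $\PF b$ by $a$, with the same crossing points, changes $v$ by at most $4\mathcal E(a)$ in $L^1_{t,x}$.

(3) For both schemes, $a_{j,i}-a_{i,j}=\int b\cdot\bm n_{j,i}$. Summing over $j$ gives $D=\PC\dive b$. If $\bm n_{i,j}$ has a constant direction, then $\PF$ and $\PF'$ agree on constant fields. Let $c$ be the mean of $b$ on $\mathcal B_i$. By \eqref{eq:trace} and Poincar\'e's inequality,
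\[
|(\PF b-\PF'b)_{i,j}|\le2\int|b-c|\,\rd|\bm n_{i,j}|\le C\int_{\mathcal B_i}|\nabla b| .
\]
Summing over $i,j$ and integrating in time gives the bound on $\mathcal E(a)$.
\end{proof}

\end{document}
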